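\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Coarse-Utility Equilibrium through a Single Deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Halpern, Heller, and Winter on \emph{coarse-utility equilibrium (CUE)} in games with monotone externalities. The proof tests an equilibrium against one deviation, in which a player cares only about whether she beats her equilibrium payoff. This test yields an inequality from which each part of the theorem follows in a few lines, without the assumption that the outcome is interior. The same inequality gives necessary conditions for CUE under strategic complements and strategic substitutes. We also show that, under complements, these conditions are not sufficient, contrary to the original claim, and that they become sufficient if players never reverse direction while adjusting their play.
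\end{abstract}

\noindent\textbf{Keywords}: Coarse utility, satisficing, commitment, monotone externalities, improvement paths. \quad \textbf{JEL codes}: C72, C73

\section{Introduction}

A \emph{clustering} is a way of ignoring differences between payoffs: a player divides her possible payoffs into intervals, and cares only about which interval she ends up in. When her opponent knows this, the clustering works as a commitment. \citet{HHW}, henceforth HHW, ask which outcomes survive when players choose such commitments to advance their material interests. Their answer is the notion of coarse-utility equilibrium (CUE).

HHW's main result, their Theorem 1, concerns games on intervals with monotone externalities, and interior CUE outcomes in which neither player maximizes her material payoff.\footnote{Statements, proofs, and numbering attributed to HHW refer to the arXiv text. We have not compared it with the journal version.} It makes two assertions. First, each player departs from her best reply in the direction that helps her opponent. Second, a player cannot gain when both players move in the harmful direction, provided that her opponent either loses nothing or best replies. HHW prove the two assertions separately. For each, they design a clustering around the intended deviation, trace the play that follows, and argue that it ends in an equilibrium.

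We show that nothing has to be designed. It is enough to consider a player who regards every payoff above her equilibrium payoff as a success, and every other payoff as a failure. For this player, \emph{a profitable profile is automatically one at which she best replies}. The two things that have to be checked about a deviator thus become one.

To illustrate, take a Cournot duopoly with profits $q_i(1-q_1-q_2)$, in which each firm produces $0.4$ and earns $0.08$. Suppose that firm 1 comes to care only about earning more than $0.08$. It achieves this by cutting its output to $0.35$. Firm 2, depending on its clustering, is either content to stay at $0.4$ or willing to move to its best reply, $0.325$. In both cases firm 1 earns more than $0.08$, so neither firm wishes to move again. Hence no choice of clusterings makes $(0.4,0.4)$ a CUE outcome.

Lemma~\ref{lem} states this argument for an arbitrary game, and Theorem~\ref{thm-main} derives both of HHW's assertions from it. These two short proofs are the whole argument for the main theorem. They also show that interiority is unnecessary, and that the second assertion holds at every CUE outcome.

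We then apply the same inequality to HHW's two other theorems. With a proviso about ties among best replies (Remark~\ref{rem-ties}), we recover their Theorem 3, on strategic substitutes, and all of their Theorem 2, on strategic complements, except for its ``if'' direction. That direction is false (Example~\ref{ex}). Proposition~\ref{prop-repair} restores it under a restriction on how play adjusts.

After a discussion of earlier work, Section~\ref{sec-model} recalls the model. Section~\ref{sec-results} proves the general inequality, and Section~\ref{sec-interval} applies it to interval games. The main theorem is proved in full in the text. The appendix gives the remaining proofs for complements and substitutes.

\subsection{Related Literature}

This paper draws on three lines of work. The first, and by far the closest, is HHW's, which belongs to the literature on the evolution of observable preferences (e.g., \citealp{DEY}). Theirs is the only earlier proof of the theorem that we know of. We keep three of its ideas: a path made of one move and one answer, the use of small moves for the first assertion, and a chain of inequalities for the second. What we add is the two-valued deviation, and the resulting reduction of the theorem to a single static inequality. Remark~\ref{rem-compare} compares the proofs.

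The second line concerns satisficing. Payoff functions with just two values, satisfactory and unsatisfactory, go back to \citet{Simon}; \citet{WNN} use them for the follower in a Stackelberg game. HHW's deviators also satisfice, but they keep all distinctions below an aspiration level, and that level depends on the move they intend to make.

The third line is the theory of games with strategic complements (e.g., \citealp{MR}). From it we take the standard arguments that best replies are monotone and that the fixed-point theorem of \citet{Tarski} yields a lowest Nash equilibrium. Neither is used for the main theorem.

\section{Model}\label{sec-model}

The definitions in this section are HHW's.

\paragraph{Underlying Game}
There are two players, and $-i$ is the opponent of $i$. In the game $G=(S,\pi)$, player $i$ chooses from a nonempty compact convex subset $S_i$ of a Euclidean space. Her material payoff $\pi_i\colon S=S_1\times S_2\to\mathbb R$ is continuous, and concave in her own strategy. We write $BR_i(s_{-i})$ for her set of (unclustered) best replies to $s_{-i}$, which is nonempty and compact. In a profile written as $(x,y)$, the first coordinate always belongs to player 1.

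\paragraph{Coarse-Utility Game}
Any weakly increasing $f_i\colon\mathbb R\to\mathbb R$ is called a \emph{clustering}. A pair $f=(f_1,f_2)$ defines the game $G_f$ with payoffs $f_i\circ\pi_i$, whose best replies are called \emph{clustered best replies}. Since $f_i$ is weakly increasing, every unclustered best reply is a clustered best reply.

\paragraph{Plausible Equilibria and CUE}
When a player changes her clustering, play starts at the old profile and adjusts through moves that the movers strictly prefer.

\begin{defn}\label{def-path}
A sequence of profiles $(s^k)_{k\ge0}$ is an \emph{improvement path} in $G_f$ if, for all $i$ and $k$,
\[
s_i^{k+1}\ne s_i^k\quad\Longrightarrow\quad
f_i\bigl(\pi_i(s_i^{k+1},s_{-i}^k)\bigr)>f_i\bigl(\pi_i(s^k)\bigr).
\]
A Nash equilibrium of $G_f$ is \emph{plausible} with respect to $s$ if it is the limit of an improvement path with $s^0=s$.
\end{defn}

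We regard a finite path as an infinite one by repeating its last profile.

\begin{defn}
A pair $(f,s)$ is a \emph{CUE} if $s$ is a Nash equilibrium of $G_f$, and no player $i$ has a clustering $f_i'$ for which some equilibrium of $G_{(f_i',f_{-i})}$, plausible with respect to $s$, gives her a material payoff above $\pi_i(s)$. In that case $s$ is a \emph{CUE outcome}.
\end{defn}

\section{A General Result}\label{sec-results}

In a CUE, no player has a move that is profitable both before and after her opponent answers it. Formally:

\begin{lem}\label{lem}
Let $(f,s)$ be a CUE. If $y\in S_2$ is a clustered best reply to $x\in S_1$, then
\[
\min\{\pi_1(x,s_2),\,\pi_1(x,y)\}\le\pi_1(s).
\]
The same holds with the players exchanged.
\end{lem}

\begin{proof}
Suppose that both payoffs exceed $\pi_1(s)$. Let player 1 adopt the clustering that equals $1$ strictly above $\pi_1(s)$ and $0$ elsewhere. Starting from $s$, let her move to $x$. Then let player 2 move to $y$, unless $s_2$ is already a clustered best reply to $x$. Each move strictly raises the mover's clustered payoff. At the end, player 2 plays a clustered best reply, and player 1 earns more than $\pi_1(s)$, so her clustered payoff is maximal. This is a plausible equilibrium in which player 1 gains, a contradiction.
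\end{proof}

\section{CUE in Interval Games}\label{sec-interval}

\subsection{Games with Monotone Externalities}

In an \emph{interval game}, $S_1$ and $S_2$ are intervals. Externalities are \emph{positive} if each $\pi_i$ is strictly increasing in $s_{-i}$, \emph{negative} if each is strictly decreasing in $s_{-i}$, and \emph{monotone} in either case. Changing the sign of all strategies turns the second case into the first, and preserves concavity and CUEs. \emph{We therefore take monotone externalities to be positive.} HHW's relation ``externalities-higher'' is then the usual order on $\mathbb R$. Profiles are compared coordinate by coordinate.

Lemma~\ref{lem} now says that every CUE $(f,s)$ satisfies
\begin{equation}\label{star}
\pi_1\bigl(x,\min\{y,s_2\}\bigr)\le\pi_1(s)
\quad\text{whenever $y$ is a clustered best reply to $x$.}\tag{$*$}
\end{equation}
The two parts of the main theorem are the cases $y>s_2$ and $y\le s_2$ of this inequality.

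\begin{thm}[HHW's Theorem 1, with fewer hypotheses]\label{thm-main}
Let $s$ be a CUE outcome of an interval game with monotone externalities, and let $i$ be either player.
\begin{enumerate}
\item If neither player plays an unclustered best reply at $s$, then $s_i>z$ for every $z\in BR_i(s_{-i})$.
\item If $s'\le s$, and either (a) $\pi_{-i}(s')\ge\pi_{-i}(s)$ or (b) $s'_{-i}\in BR_{-i}(s'_i)$, then $\pi_i(s')\le\pi_i(s)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(f,s)$ be a CUE. In each part we may name the players as we like.

\emph{Part 1, for $i=2$.} Suppose that some $z\in BR_2(s_1)$ satisfies $z\ge s_2$. Since $s_2$ is not a best reply, $\pi_2(x,z)>\pi_2(x,s_2)$ holds at $x=s_1$, and hence for all $x$ near $s_1$. For such $x$, concavity places $BR_2(x)$ above $s_2$, so \eqref{star} reads $\pi_1(x,s_2)\le\pi_1(s)$. Thus $s_1$ is a local, and therefore global, maximizer of the concave function $\pi_1(\cdot,s_2)$. This contradicts $s_1\notin BR_1(s_2)$.

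\emph{Part 2, for $i=1$.} Write $s'=(x,y)$. As $y\le s_2$, the claim is \eqref{star}, provided that $y$ is a clustered best reply to $x$. This is immediate in case (b). In case (a), it holds because for every $z\in S_2$,
\[
f_2\bigl(\pi_2(x,z)\bigr)\le f_2\bigl(\pi_2(s_1,z)\bigr)\le f_2\bigl(\pi_2(s)\bigr)\le f_2\bigl(\pi_2(x,y)\bigr),
\]
using in turn $x\le s_1$, the fact that $s$ is an equilibrium of $G_f$, and (a).
\end{proof}

\begin{rem}\label{rem-compare}
The argument is simpler than HHW's in three respects.
\begin{enumerate}
\item HHW construct two families of deviating clusterings, indexed by the intended move, and analyze an improvement path for each. Here each player has one deviating clustering, and one path is analyzed. Neither appears after Lemma~\ref{lem}.
\item For part 1, HHW choose the direction and size of a move, control the best-reply correspondence near $s$, and follow the opponent's reaction. We only use that one strict inequality between payoffs persists near $s_1$.
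\item The deviator's equilibrium condition needs no separate check. This matters in part 2, where HHW give her the aspiration level $\pi_i(s_i',s_{-i})$. That level exceeds $\pi_i(s')$ if the opponent moves, so the deviator need not be best replying at $s'$. Their argument can be mended by lowering the level to $\pi_i(s')$; with two values the issue does not arise.
\end{enumerate}
\end{rem}

\subsection{Games with Strategic Complements}

An interval game has \emph{strategic complements} if each $\partial\pi_i/\partial s_i$ exists and is strictly increasing in $s_{-i}$. It has \emph{strategic substitutes} if each of these derivatives is strictly decreasing in $s_{-i}$. Both properties survive the change of sign made above.

Under complements, a weak form of part 1 of Theorem~\ref{thm-main} extends to all CUE outcomes, and both players do at least as well as in the lowest Nash equilibrium.

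\begin{thm}[The necessary conditions in HHW's Theorem 2]\label{thm-comp}
In an interval game with monotone externalities and strategic complements, every CUE outcome $s$ satisfies, for each player $i$:
\begin{enumerate}
\item $s_i\ge\min BR_i(s_{-i})$;
\item the implication in part 2 of Theorem~\ref{thm-main}.
\end{enumerate}
Moreover, the game has a lowest Nash equilibrium $w$, and $s_i\ge w_i$ and $\pi_i(s)\ge\pi_i(w)$ for each $i$.
\end{thm}

The proof is in Appendix~\ref{app-comp}. The payoff comparison, for which HHW build an infinite improvement path, is just condition 2(b) applied to $s'=w$.

HHW also assert that every interior profile satisfying conditions 1 and 2 is a CUE outcome. Their proof relies on the claim that improvement paths stay below $s$. But a player who is far below her best reply can improve by jumping past it, and may land above her original strategy. The next example shows that this can defeat every choice of clusterings.

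\begin{example}[The conditions are not sufficient]\label{ex}
Let $S_1=S_2=[1,7]$ and
\[
\pi_1(x,y)=6y+x(6-x)+x\cdot 8^{2y-13},\qquad \pi_2(x,y)=y(2x-y).
\]
These payoffs are smooth and strictly concave in the player's own strategy, and the game has positive externalities and strategic complements. The best replies are $BR_1(y)=3+\frac12\cdot 8^{2y-13}$ and $BR_2(x)=x$. In particular, $(7,7)$ is a Nash equilibrium of $G$, and hence of every $G_f$.

The interior profile $s=(6,6)$, with payoffs $(36.75,\,36)$, satisfies condition 1. On $[1,6]^2$ we have $\pi_2(x,y)=x^2-(x-y)^2\le36$, with equality only at $s$. This gives condition 2 for $i=2$, and condition 2(a) for $i=1$. Condition 2(b) for $i=1$ holds because $\pi_1(x,x)=x(12-x)+x\cdot8^{2x-13}$ is increasing on $[1,6]$.

Suppose that $(f,s)$ is a CUE. Both $\pi_1(1,6)=41.125$ and $\pi_1(4,6)=44.5$ exceed $\pi_1(s)$. By \eqref{star}, the strategy $6$ is therefore not a clustered best reply to $1$ or to $4$. Comparing it with the unclustered best replies gives
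\[
f_2(-24)<f_2(1)\qquad\text{and}\qquad f_2(12)<f_2(16).
\]
The second inequality implies $f_2(9)<f_2(21)$. Consequently, if player 1 switches to the identity clustering, Table~\ref{tab} is an improvement path. It ends at the equilibrium $(7,7)$, where she earns $91>\pi_1(s)$. So $s$ is not a CUE outcome.
\end{example}

\begin{table}[ht]
\centering
\caption{The Improvement Path in Example~\ref{ex}}\label{tab}
\medskip
\begin{tabular}{c|c|c|c}
Move & Mover & Material payoff before & Material payoff after\\ \hline
$(6,6)\to(1,6)$ & 1 & $36.75$ & $41.125$\\
$(1,6)\to(1,1)$ & 2 & $-24$ & $1$\\
$(1,1)\to(5,1)$ & 1 & $11+8^{-11}$ & $11+5\cdot8^{-11}$\\
$(5,1)\to(5,7)$ & 2 & $9$ & $21$\\
$(5,7)\to(7,7)$ & 1 & $87$ & $91$
\end{tabular}
\end{table}

Along this path each player first lowers her strategy and then raises it. Excluding such reversals restores the characterization, as we prove in Appendix~\ref{app-repair}.

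\begin{prop}\label{prop-repair}
Suppose that Definition~\ref{def-path} admits only paths along which each player's sequence $(s_i^k)_{k\ge0}$ is monotone. Then, in an interval game with monotone externalities and strategic complements, $s$ is a CUE outcome iff it satisfies conditions 1 and 2 of Theorem~\ref{thm-comp} for both players.
\end{prop}

\subsection{Games with Strategic Substitutes}

Under substitutes, a player whose opponent best replies can depart from her own best replies only in the harmful direction. This too follows from \eqref{star}; see Appendix~\ref{app-sub}.

\begin{thm}[HHW's Theorem 3]\label{thm-sub}
Let $s$ be a CUE outcome of an interval game with monotone externalities and strategic substitutes, and suppose that $s_{-i}\in BR_{-i}(s_i)$. Then:
\begin{enumerate}
\item $s_i\le\max BR_i(s_{-i})$;
\item if each payoff is strictly concave in the player's own strategy, some Nash equilibrium $e$ satisfies $s_i\le e_i$ and $s_{-i}\ge e_{-i}$.
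\end{enumerate}
\end{thm}

\begin{rem}\label{rem-ties}
Under HHW's notational convention, part 1 of their Theorems 2 and 3 compares $s_i$ with \emph{every} best reply. This agrees with our statements when best replies are unique, but it can fail otherwise. On $[-1,1]^2$, take $\pi_i=(2+s_i)s_{-i}$ for complements, or $\pi_i=(2-s_i)s_{-i}$ for substitutes. The profile $(0,0)$ is a Nash equilibrium, so no improvement path leaves it and it is a CUE outcome. Yet $BR_i(0)=[-1,1]$. Theorem~\ref{thm-main} needs no such proviso.
\end{rem}

\section{Conclusion}

A CUE must withstand every clustering and every improvement path. The necessary conditions above use very little of this requirement: one two-valued clustering for each player, and paths with at most two moves. They therefore hold under any variant of the solution concept that keeps these deviations. Sufficiency is more delicate, since Example~\ref{ex} and Proposition~\ref{prop-repair} show that it depends on which longer paths are allowed. We leave open the exact description of CUE outcomes under strategic complements when all paths are allowed.

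\appendix
\section*{Appendix}
\section{Proofs}

We use two standard facts.

\emph{Monotone best replies.} Let $x<x'$, $y\in BR_2(x)$, and $y'\in BR_2(x')$. Then $y\le y'$ under complements, and $y\ge y'$ under substitutes. Indeed, put $d=\pi_2(x',\cdot)-\pi_2(x,\cdot)$. The optimality of $y$ and $y'$ gives $d(y')\ge d(y)$, while $d$ has a positive derivative under complements and a negative derivative under substitutes. The same holds for player 1.

\emph{Tarski's theorem} \citep[Theorem 1]{Tarski}. A weakly increasing map $\beta$ from a complete lattice to itself has a fixed point $w$ such that $w\le t$ whenever $\beta(t)\le t$. We apply this to a compact interval and to a product of two such intervals.

\subsection{Proof of Theorem~\ref{thm-comp} (Strategic Complements)}\label{app-comp}

Condition 2 is part of Theorem~\ref{thm-main}. Suppose that condition 1 fails, say $s_1<x:=\min BR_1(s_2)$. Part 1 of Theorem~\ref{thm-main} then forces $s_2\in BR_2(s_1)$. Hence any $y\in BR_2(x)$ satisfies $y\ge s_2$, and \eqref{star} gives $\pi_1(x,s_2)\le\pi_1(s)$. So $s_1\in BR_1(s_2)$, contradicting the choice of $x$.

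The map $\beta(t)=(\min BR_1(t_2),\min BR_2(t_1))$ is weakly increasing on $S$. The fixed point $w$ given by Tarski's theorem is a Nash equilibrium. Every Nash equilibrium $t$ satisfies $\beta(t)\le t$, so $w$ is the lowest one. Condition 1 says that $\beta(s)\le s$, so $w\le s$. Finally, condition 2(b) with $s'=w$ gives $\pi_i(w)\le\pi_i(s)$. \qed

\subsection{Proof of Proposition~\ref{prop-repair} (Paths without Reversals)}\label{app-repair}

In the path used for Lemma~\ref{lem}, each player moves at most once. That path is still admitted, so the proofs of Theorems~\ref{thm-main} and~\ref{thm-comp} apply unchanged. This proves necessity.

For sufficiency we follow HHW's argument, which is valid for monotone paths. Let $s$ satisfy both conditions, and put $f_j(u)=\min\{u,\pi_j(s)\}$ for $j=1,2$. Both clustered payoffs are maximal at $s$, so $s$ is an equilibrium of $G_f$. Let player $i$ switch to any clustering, and let $(s^k)$ be an admitted path from $s$ to an equilibrium $s'$ of the new game.

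We show by induction that $s^k\le s$. Assume this for $k$, and consider a player $j$. If $s_j^k<s_j$, then her sequence is weakly decreasing, so $s_j^{k+1}<s_j$. If $s_j^k=s_j$, then
\[
\min BR_j(s^k_{-j})\le\min BR_j(s_{-j})\le s_j^k.
\]
By concavity, raising her strategy cannot raise her material payoff, and so cannot raise her clustered payoff. Again $s_j^{k+1}\le s_j$.

It follows that $s'\le s$. Player $-i$ maximizes $\min\{\pi_{-i},\pi_{-i}(s)\}$ against $s_i'$. So at $s'$ she either earns at least $\pi_{-i}(s)$ or plays an unclustered best reply. Condition 2 now gives $\pi_i(s')\le\pi_i(s)$. \qed

\subsection{Proof of Theorem~\ref{thm-sub} (Strategic Substitutes)}\label{app-sub}

Take $i=1$. For part 1, suppose that $x:=\max BR_1(s_2)<s_1$. Since $s_2\in BR_2(s_1)$, any $y\in BR_2(x)$ satisfies $y\ge s_2$. Then \eqref{star} gives $\pi_1(x,s_2)\le\pi_1(s)$, so $s_1\in BR_1(s_2)$, contradicting the choice of $x$.

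In part 2, best replies are weakly decreasing functions, so $h=BR_1\circ BR_2$ is weakly increasing. Part 1 gives $h(s_1)\ge s_1$. Thus $h$ maps $[s_1,\max S_1]$ into itself, and has a fixed point $e_1$ there. Put $e_2=BR_2(e_1)$. Then $e$ is a Nash equilibrium, and $e_2\le BR_2(s_1)=s_2$. \qed

\end{document}
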